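\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Adiabatic evolution in a shrinking well]{Adiabatic evolution in a
shrinking potential well: a short derivation of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

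\begin{abstract}
We consider the Schr\"odinger equation on a half-line with a slowly shrinking
rectangular well, whose eigenvalues are absorbed one by one by the continuous
spectrum. A.~Fedotov described a solution inside the well before, during and
after the absorption of its eigenvalue. We give short proofs of his three
theorems, based on one Laplace integral for the solution of the underlying
difference equation. The last theorem, as printed, lacks a term of order
$\e^{1/2}$ just after the absorption. We supply this term and prove the
theorem with its original error bounds. We also show that, between the
moments of absorption, the terms of the theorem add up to an elementary
function.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the limit $\e\to0$ in the problem
\begin{equation}\label{schr}
i\psi_t=-\psi_{xx}+v(x,\e t)\psi,\quad x>0,\qquad \psi|_{x=0}=0.
\end{equation}
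As long as an eigenvalue of the operator $H(\tau)=-\partial_x^2+v(x,\tau)$
stays isolated, there are solutions that follow the corresponding
eigenfunction; see~\cite{AE} for the history of such adiabatic theorems. This
picture breaks down when the eigenvalue reaches the continuous spectrum.

For a shrinking rectangular well, Fedotov~\cite{F} constructed solutions
$\Psi_n$ given by an explicit integral. He found their asymptotics inside the
well before, during and after the absorption of the $n$-th eigenvalue; see
also the announcement~\cite{SF}. The hardest of the three results is the last
one, \cite[Theorem~2.4]{F}. Its proof uses sectorial asymptotics of a solution
$L_0$ of a difference equation, a local analysis near a branch point, a second
solution $L_1$, and the Fourier series of $L_0-L_1$. After that, each of three
terms is analyzed separately, on neighborhoods that shrink with $\e$.

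We replace the whole study of the difference equation with one Laplace
integral, and we obtain all three terms from one Taylor approximation. The
proof occupies Sections~\ref{s:int} and~\ref{s:after}. The other two theorems
are reproved in Sections~\ref{s:stand} and~\ref{s:destr}. No estimate
from~\cite{F} is used.

One correction is necessary. As printed, \cite[Theorem~2.4]{F} is false in a
thin layer following the absorption, because a term is missing. We prove the
formula with this term added, in the full range and with the original error
bounds. Outside a layer of width $\e^{1/4}$, it is exactly the printed
statement. All references to~\cite{F} are to the arXiv text, which we have not
compared with the journal version.

\section{Main results}
We recall the model and the solution, and then state the theorems.

\subsection{The model and the solution}
Let $v(x,\tau)=-1$ for $0\le x\le1-\tau$, and $v(x,\tau)=0$ otherwise.
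Throughout, an integer $n\ge1$ is fixed, and
\[
\tau=\e t\le1,\qquad 0\le x\le1-\tau.
\]
Let $\C_0$ be the complex plane cut along $(-\infty,-1]$ and $[1,\infty)$. In
$\C_0$, we use the principal branches of $\arcsin p$, $\arccos p$ and
$\sqrt{1-p^2}$. For $|\re p|<1$, set
\begin{equation}\label{L0}
l_0(p)=2\arcsin p,\quad
L_0(p)=\frac\pi2\int_\R\frac{l_0(p+i\e y)}{\cosh^2\pi y}\,dy,\quad
R_0(p)=e^{\frac i\e\int_0^pL_0}.
\end{equation}
This is the definition in \cite[Proposition~3.1]{F}, with a straight line as
the contour. We shall see that $R_0$ extends analytically to $\C_0$ and
continuously to the edges of the cuts. Put $R(p)=R_0(p+i0)$ for $p>0$ and
$R(p)=R_0(p-i0)$ for $p\le0$. Inside the well, Fedotov's solution
of~\eqref{schr} is
\begin{equation}\label{Psi}
\Psi_n(x,t)=\frac{e^{it}}{\sqrt{\pi\e}}\int_\R
e^{i(p^2(1-\tau)-2\pi np)/\e}\sin(px)\,R(p)\,dp.
\end{equation}
The theorems below are statements about this integral.

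\subsection{The eigenvalues}
For $N\in\Z$, put $\tau_N=1-\pi(N-1/2)$, and let
\[
\sigma=\tau-\tau_n,\qquad c_n=e^{\frac i\e(2\tau_n-3)+\frac{i\pi}4}.
\]
For $\tau<\tau_n$, the $n$-th eigenvalue of $H(\tau)$ is $E_n=p_n^2-1$, where
$p_n=p_n(\tau)\in(0,1)$ solves
\[
(1-\tau)p_n+\arcsin p_n=\pi n.
\]
In the well, its eigenfunction equals $\sin(p_nx)$. As $\tau\to\tau_n$, one
has $p_n\to1$.

Below, $C$ and $c$ are positive constants independent of $\e$, $x$ and $\tau$.
All estimates are uniform in $x$ and $\tau$ in the stated ranges.

\subsection{Standard asymptotic behavior}
The first result is \cite[Theorem~2.1]{F}.
\begin{Th}\label{th:stand}
Fix $T_1<T_2<\tau_n$ and an integer $M\ge1$. For $T_1\le\tau\le T_2$,
\[
\Psi_n=c_n\sqrt{\frac{d\ln p_n}{d\tau}}\;
e^{-\frac i\e\int_{\tau_n}^\tau E_n}
\Bigl(\sum_{k=0}^{M-1}\e^k\psi_{n,k}(x,\tau)+O(\e^M)\Bigr),
\]
where $\psi_{n,0}=\sin(p_nx)$, and all $\psi_{n,k}$ are bounded and
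independent of $\e$.
\end{Th}

\subsection{Destruction of the standard behavior}
Put
\[
F(s)=\sqrt\pi\,e^{-\frac{2s^3}3-\frac{i\pi}{12}}
\bigl(s\Ai(s^2)-\Ai'(s^2)\bigr),\qquad \cF(z)=F(e^{i\pi/6}z).
\]
The second result is \cite[Theorem~2.3]{F}.
\begin{Th}\label{th:destr}
Let $\delta>0$ be small enough, let $\tau_n-\delta\le\tau\le\tau_n$, and put
$Z_n=\bigl(\frac3{4\e}\int_{\tau_n}^\tau E_n\bigr)^{1/3}\ge0$. Then
\[
\Psi_n=c_n\sqrt{\frac1{Z_n}\frac{d\ln p_n}{d\tau}}\,\sin(p_nx)\,\cF(Z_n)
+O\bigl(\e^{2/3}(1+Z_n^{1/2})\bigr).
\]
At $\tau=\tau_n$, the square root is understood as a limit.
\end{Th}

\subsection{Aftermath}
Now let $\tau_n\le\tau\le1$. Put $z_N=(\tau_N-\tau)/(4\e)^{1/3}$ and
\begin{gather*}
a(z)=\int_0^\infty e^{-\frac{u^3}3+izu^2}u\,du,\qquad
f_k=\frac{(-1)^k}{k^{3/2}}\ \ (k\ge1),\qquad f_0=-\sum_{k\ge1}f_k,\\
\zeta(\eta)=\lim_{L\to\infty}
\Bigl(\sum_{l=0}^{L-1}\frac1{\sqrt{l+1/2-\eta}}-2\sqrt L\Bigr).
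\end{gather*}
The three terms introduced in~\cite{F} are
\begin{align*}
\cT_0&=(4\e)^{1/6}c_n\sin x\,\cF(z_n),\\
\cR_0&=\frac{c_n\sin x}{\pi^{3/2}}\sum_{k\ge0}f_k
\Bigl(\Bigl(\frac\e2\Bigr)^{2/3}a(z_{n-k})
-\frac{i(1-\tau)\e}{16}\,a''(z_{n-k})\Bigr),\\
\cG_0&=ic_n\sqrt{\frac2\pi}\,\frac{\e\sin x}\sigma\,
\re\int_0^\infty e^{-2\sigma y}\bigl(e^{i\pi/4}\zeta(iy)+2\sqrt y\bigr)\,dy.
\end{align*}
The last formula applies for $\sigma>\e^{1/3}$; otherwise $\cG_0=0$. We also
need
\[
\cT_1=-\frac{i(1-\tau)\e^{1/2}}8\,c_n\sin x\,\cF''(z_n).
\]
This term is related to $\cT_0$ in the same way as the terms with $a''$ are
related to those with $a$ in $\cR_0$. The main theorem is the following.

\begin{Th}\label{th:after}
For $\tau_n\le\tau\le1$,
\begin{equation}\label{main}
\Psi_n=\cT_0+\cT_1+\cR_0+\cG_0+O(\e^{7/6})
+O\bigl(\e^{2/3}(1+|z_n|)^{-5/2}\bigr).
\end{equation}
One has $\cT_1=O(\e^{1/2}(1+|z_n|)^{-9/2})$. In particular, $\cT_1$ can be
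omitted for $\tau\ge\tau_n+\e^{1/4}$.
\end{Th}

\begin{Rem}
Theorem~2.4 of~\cite{F} is formula~\eqref{main} with $\cT_0(1+O(\e^{1/2}))$ in
place of $\cT_0+\cT_1$. By~\eqref{Fas} below, $\cT_0\,O(\e^{1/2})$ is absorbed
by the last error term. So the only difference is $\cT_1$, and this term
cannot be dropped. Indeed, by~\eqref{Fas}, there is $z<0$ with
$\cF''(z)\ne0$. Take $x=1$ and $\tau=\tau_n-(4\e)^{1/3}z$. Then
$|\cT_1|\asymp\e^{1/2}$, whereas all the error terms in both formulas are
$O(\e^{2/3})$. The term is lost in \cite[Section~7.2]{F}. There an integral
$I_2=O(\e^2)$ enters with the factor $\e^{-3/2}$, but its contribution is
recorded as $O(\e)$.
\end{Rem}

Our method also evaluates $\cG_0$, which gives
\begin{Cor}\label{cor}
If $\tau\in[\tau_n,1]$ stays at a fixed positive distance from
$\tau_1,\dots,\tau_n$, then
\[
\Psi_n=-\frac{ic_n\,\e\sin x}{2(\tau-\tau_n)^{3/2}\sin(\tau-\tau_n)}
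+O(\e^{7/6}).
\]
\end{Cor}

\subsection{Final remarks}
The solution $\Psi_n$, the separation of the integrand into an action and an
amplitude, the contour $\Gamma$ of Section~\ref{s:after} and the division into
three terms are due to Fedotov~\cite{F}. So is the use of the cubic normal
form of~\cite{CFU} in Section~\ref{s:destr}. Airy functions appeared earlier
in a related acoustic problem~\cite{P}, and a related difference equation is
studied in~\cite{F2}.

Our Laplace integral is modeled on Binet's first formula for $\ln\Gamma$.
Solving difference equations by an integral transform is also customary in the
Sommerfeld--Malyuzhinets method~\cite{BLG}. The residue computation that
continues the integral follows the classical proof of Hurwitz's formula for
the generalized zeta function; see \cite[Chapters~12,~13]{WW} for both
formulas.

We do not treat the exterior of the well. For it, see \cite[Theorem~2.2]{F},
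whose proof is only outlined there, and the later papers~\cite{SeF1,SeF2} on
the delocalization of the particle.

\section{The integrand}\label{s:int}
In this section we write the integrand in terms of an action $S$ and an
amplitude $A$, find the asymptotics of $A$, and compute a model integral.

\subsection{The action}
Put $q=p-1$ and
\[
S(p)=-2\sigma q+(1-\tau)q^2-2\int_1^p\arccos p'\,dp',\qquad
A(p)=R_0(p)\,e^{-\frac i\e\int_0^pl_0}.
\]
Since $l_0=\pi-2\arccos p$ and $\int_0^1l_0=\pi-2$, formula~\eqref{Psi} reads
\begin{equation}\label{int}
\Psi_n=\frac{c_ne^{-i\pi/4}}{\sqrt{\pi\e}}
\int A(p)\sin(px)\,e^{iS(p)/\e}\,dp.
\end{equation}
The path is the real line, taken along the lower edge of the left cut and the
upper edge of the right one.

On $\C_0$, we take $0<\arg q<2\pi$. As $\arccos p=2\arcsin\sqrt{-q/2}$, the
action is an analytic function of $q^{1/2}$ near $q=0$, and
\begin{equation}\label{Sloc}
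iS=-2i\sigma q-\tfrac{4\sqrt2}3\,q^{3/2}+i(1-\tau)q^2+O(q^{5/2}).
\end{equation}
At infinity, with the principal branch of the logarithm,
\begin{equation}\label{Sinf}
\arccos p=\mp i\ln(2p)+o(1),\qquad \pm\im p>0,\quad |p|\to\infty.
\end{equation}

\subsection{The amplitude}
Let
\begin{gather*}
w(s)=\frac1{2s\sinh(s/2)}-\frac1{s^2},\\
h_0(\eta)=\int_0^\infty e^{\eta s}\,\frac{w(s)}{\sqrt{\pi s}}\,ds,\qquad
h(\eta)=h_0(\eta)-h_0(0),\qquad \re\eta\le0.
\end{gather*}
The function $w$ is even, and $w(s)=O((1+|s|)^{-2})$ on $\R$. Its only poles
are the points $2\pi ik$, $k\in\Z\setminus\{0\}$. They are simple, with
residues $(-1)^k/(2\pi ik)$.

\begin{Pro}\label{pro:A}
{\rm(a)} The function $h$ extends to a bounded analytic function in
$\C\setminus[0,\infty)$, continuous up to the edges of the cut. One has
\begin{gather}
h(\eta+i0)=\frac{e^{-i\pi/4}}{\sqrt2\,\pi}\sum_{k\ge0}f_ke^{2\pi ik\eta}
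+ih(-\eta),\qquad\eta\ge0,\label{refl}\\
h'(\eta)=\zeta(\eta)+2\sqrt{-\eta},\qquad\re\eta\le0.\label{hprime}
\end{gather}
{\rm(b)} The function $A$ extends analytically to $\C_0$ and continuously to
the edges of the cuts. Uniformly in $p$, one has $A(p)=1+O(\e^{1/2})$ and
\begin{equation}\label{Aas}
A(p)=A(1)+i\sqrt{2\e}\;h(q/\e)+O(\e),\qquad\re p\ge0.
\end{equation}
{\rm(c)} On compact subsets of the strip $|\re p|<1$, there is a uniform
asymptotic expansion $A\sim1+\e A_1(p)+\e^2A_2(p)+\dots$ with analytic
coefficients.
\end{Pro}

\begin{proof}
{\bf 1.} Let $K_0$ be the Macdonald function. For $|\re p|<1$ and $s\in\R$, we
have the classical integrals
\[
\frac2{\sqrt{1-p^2}}=\frac2\pi\int_\R K_0(|r|)e^{pr}\,dr,\qquad
\frac\pi2\int_\R\frac{e^{isy}\,dy}{\cosh^2\pi y}
=\frac{s/2}{\sinh(s/2)}=1+s^2w(s).
\]
The first one is $l_0'(p)$. So~\eqref{L0} and Fubini's theorem give
\[
(L_0-l_0)'(p)=\frac{2\e^2}\pi\int_\R K_0(|r|)\,e^{pr}r^2w(\e r)\,dr.
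\]
We integrate twice in $p$, using $L_0(0)=l_0(0)=0$, and obtain
\begin{equation}\label{Laplace}
A(p)=e^{i(g(p)+g(-p)-2g(0))},\qquad
g(p)=\frac{2\e}\pi\int_0^\infty K_0(r)\,e^{pr}w(\e r)\,dr.
\end{equation}
Taylor's formula for $w$ now gives (c). Since $w$ is bounded on $\R$, we also
have $g(p)=O(\e)$ for $\re p\le0$.

{\bf 2.} Let $\mu$ be analytic in the upper half-plane, continuous up to
$\R\setminus\{0\}$ and real on $(0,\infty)$, and let $\mu(s)=O(|s|^{-1/2})$.
Put
\[
J_\mu(\eta)=\int_0^\infty e^{\eta s}\mu(s)w(s)\,ds,\qquad\re\eta\le0.
\]
For $\eta\in i[0,\infty)$, we integrate $e^{\eta s}\mu w$ over $\R$ and close
the contour by the upper semicircles $|s|=(2N+1)\pi$. On them,
$|e^{\eta s}|\le1$ and $w=O(1/|s|)$. Hence
\begin{equation}\label{cont}
J_\mu(\eta)=\sum_{k\ge1}\frac{(-1)^k}k\,\mu(2\pi ik)\,e^{2\pi ik\eta}
-\int_0^\infty e^{-\eta s}\mu(-s)w(s)\,ds.
\end{equation}
The right-hand side is analytic in the first quadrant and continuous in its
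closure. By Morera's theorem, it continues $J_\mu$ to this quadrant. The
fourth quadrant is obtained by complex conjugation. So $J_\mu$ extends to the
plane cut along $[0,\infty)$, edges included, and everywhere
\begin{equation}\label{bound}
|J_\mu(\eta)|\le\sum_{k\ge1}\frac{|\mu(2\pi ik)|}k+\int_\R|\mu w|\,ds.
\end{equation}
For $\mu=(\pi s)^{-1/2}$, this shows that $h_0$ is bounded, and~\eqref{cont}
becomes
\begin{equation}\label{refl0}
h_0(\eta)=\frac{e^{-i\pi/4}}{\sqrt2\,\pi}\sum_{k\ge1}f_ke^{2\pi ik\eta}
+ih_0(-\eta).
\end{equation}
Subtracting the value at $\eta=0$, we get~\eqref{refl}.

{\bf 3.} By~\eqref{Laplace}, $g(p)=J_\mu(q/\e)$ with
$\mu(s)=\frac2\pi e^{s/\e}K_0(s/\e)$. The standard behavior of $K_0$ at zero
and at infinity \cite[Chapter~7]{O} gives
\[
\frac2\pi\,e^uK_0(u)=\sqrt{\frac2{\pi u}}+\kappa(u),\qquad
|\kappa(u)|\le\frac C{|u|^{1/2}(1+|u|)},\qquad0\le\arg u\le\pi.
\]
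For $\mu(s)=\kappa(s/\e)$, the sum in~\eqref{bound} is $O(\e^{3/2})$ and the
integral is $O(\e)$. Therefore, in the whole plane cut along $[1,\infty)$,
\[
g(p)=\sqrt{2\e}\;h_0(q/\e)+O(\e).
\]
By step~1, $A=1+i\sqrt{2\e}\,h_0(q/\e)+O(\e)$ for $\re p\ge0$. As $A$ is even,
this proves (b).

{\bf 4.} For $\re\eta<0$, dominated convergence gives
\begin{align*}
h'(\eta)&=\lim_{L\to\infty}\int_0^\infty e^{\eta s}(1-e^{-Ls})
\Bigl(\frac1{2\sinh(s/2)}-\frac1s\Bigr)\frac{ds}{\sqrt{\pi s}}\\
&=\lim_{L\to\infty}\Bigl(\sum_{l=0}^{L-1}\frac1{\sqrt{l+1/2-\eta}}
-2\sqrt{L-\eta}+2\sqrt{-\eta}\Bigr).
\end{align*}
This is~\eqref{hprime}. It extends to $\re\eta=0$ by continuity, since
$s^{1/2}w(s)$ is integrable on $(0,\infty)$.
\end{proof}

\subsection{A model integral}
Let $\gamma$ be a contour from $e^{2\pi i/3}\infty$ to $+\infty$.
\begin{Le}\label{le:airy}
One has
\begin{equation}\label{airy}
\int_\gamma e^{-\frac{u^3}3+izu^2}u\,du=2\sqrt\pi\,e^{i\pi/4}\cF(z).
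\end{equation}
As $z\to-\infty$,
\begin{equation}\label{Fas}
\cF(z)=-\tfrac i8|z|^{-5/2}+O(|z|^{-4}),\qquad
\cF''(z)=-\tfrac{35i}{32}|z|^{-9/2}+O(|z|^{-6}).
\end{equation}
As $z\to\pm\infty$, one has $a(z)=\frac i{2z}+O(|z|^{-5/2})$ and
$a''(z)=O(|z|^{-3})$.
\end{Le}
\begin{proof}
With $s=e^{i\pi/6}z$ and $u=iz+e^{-2\pi i/3}y$, the integral
in~\eqref{airy} becomes
\[
e^{\frac{2\pi i}3-\frac{2s^3}3}
\int_{e^{-2\pi i/3}\infty}^{e^{2\pi i/3}\infty}
e^{-\frac{y^3}3+s^2y}(y-s)\,dy
=2\pi i\,e^{\frac{2\pi i}3-\frac{2s^3}3}\bigl(\Ai'(s^2)-s\Ai(s^2)\bigr).
\]
This proves~\eqref{airy}. For $z<0$, let $\gamma$ consist of the rays
$\arg u=3\pi/4$ and $\arg u=-\pi/8$. On them,
$|e^{izu^2}|\le e^{-c|z||u|^2}$ and $e^{-u^3/3}=1-u^3/3+O(u^6)$. The term $1$
contributes zero to $\cF$ and to $\cF''$, and the term $-u^3/3$ gives Gaussian
integrals. This yields~\eqref{Fas}. For $a$ and $a''$, use the ray
$\arg u=\pm\pi/8$ and the estimate $e^{-u^3/3}=1+O(u^3)$.
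\end{proof}

\section{Standard asymptotic behavior of $\Psi_n$}\label{s:stand}
In this section and the next, $\tau<\tau_n$. A straight line will serve in
place of the paths of steepest descent.

\subsection{The saddle point and the integration path}
We have
\[
S_p=2\bigl((1-\tau)p+\arcsin p-\pi n\bigr),\quad
S_{pp}=2(1-\tau)+\frac2{\sqrt{1-p^2}},\quad S_\tau=1-p^2.
\]
Thus $S_p(p_n)=0$. Differentiating this equality and $S(p_n)$ in $\tau$, and
using $S(1)=0$, we get
\begin{equation}\label{saddle}
\frac2{S_{pp}(p_n)}=\frac{d\ln p_n}{d\tau},\qquad
S(p_n)=-\int_{\tau_n}^\tau E_n.
\end{equation}

\begin{Le}\label{le:line}
The path in~\eqref{int} can be replaced with the line $p=p_n+e^{i\pi/4}s$,
$s\in\R$. On this line, $\im S\ge s^2$. For $|s|\le1$, one also has
$\im S\ge cs^2(|s|+1-p_n)^{-1/2}$.
\end{Le}
\begin{proof}
By~\eqref{Sinf}, $\im S\ge|p|\ln|p|$ for large $|p|$ in the two sectors of
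angle $\pi/4$ between the old path and the line. As $A$ is bounded, the path
can be deformed.

On the line, $\frac{d^2}{ds^2}\im S=\re S_{pp}$. The arguments of $1-p$ and
$1+p$ have opposite signs and do not exceed $3\pi/4$ in modulus. Hence
$|\arg(1-p^2)|\le3\pi/4$, and
\[
\re S_{pp}\ge2(1-\tau)+c\,|1-p^2|^{-1/2}.
\]
As $1-\tau>1$, two integrations from $s=0$ give both bounds.
\end{proof}
Since $|\sin(px)|\le e^{C|s|}$, for any fixed $r>0$ the part $|s|\ge r$ of the
line contributes $O(e^{-c/\e})$.

\subsection{Proof of Theorem~\ref{th:stand}}
Choose $r$ so small that, for all $\tau\in[T_1,T_2]$, the segment $|s|\le r$
lies in a fixed compact subset of the strip $|\re p|<1$. On this segment, we
expand $A$ by Proposition~\ref{pro:A}(c). As $\im S\ge s^2$, the remainder
$O(\e^M)$ contributes $O(\e^M)$ to $\Psi_n$.

Each of the other integrals has an analytic integrand and one nondegenerate
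saddle point $s=0$, where $\im S$ attains its strict minimum. The saddle point
method \cite[Chapter~4]{O} expands it in powers of $\e$, uniformly for
$(x,\tau)$ in our compact set. The leading term of $\Psi_n$ is
\[
c_n\sqrt{2/S_{pp}(p_n)}\;e^{iS(p_n)/\e}\sin(p_nx).
\]
It remains to use~\eqref{saddle}.\qed

\section{Destruction of the standard behavior}\label{s:destr}
We now prove Theorem~\ref{th:destr}. By continuity, we may assume that
$\tau<\tau_n$. We fix a small $r$, then a small $\delta$, and integrate over
the segment $|s|\le r$ of the line from Lemma~\ref{le:line}.

\subsection{Change of variables}
We use the theorem of Chester, Friedman and Ursell~\cite{CFU} in the form
given by Levinson~\cite{L}. {\it Let $f(\omega,\tau)$ be analytic near
$(0,\tau_n)$, with $f_\omega=f_{\omega\omega}=0\ne f_{\omega\omega\omega}$ at
this point. Then a substitution $\tilde\omega=\omega+O(\omega^2)$, analytic in
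$(\omega,\tau)$, turns $f$ into a cubic polynomial in $\tilde\omega$ with
coefficients analytic in $\tau$.}

Apply this to $f=iS$ and $\omega=q^{1/2}$, and rescale $\tilde\omega$.
By~\eqref{Sloc}, we obtain an analytic variable
$u=2^{5/6}\omega\,(1+O(|\omega|+|\sigma|))$ such that
\begin{equation}\label{cubic}
iS=-u^3/3+i\lambda u^2,\qquad\lambda=-2^{-2/3}\sigma\,(1+O(\sigma)).
\end{equation}
The point $p_n$ corresponds to the nonzero critical point $u=2i\lambda$, so
$1-p_n\le C|\lambda|^2$. Comparing the critical values by means
of~\eqref{saddle}, we get $\lambda^3=\e Z_n^3$. As $\arg\lambda$ is small,
$\lambda=\e^{1/3}Z_n$.

Write $\sin(px)\,dp=\varphi(u)\,u\,du$. Since $dp=2\omega\,d\omega$, the
function $\varphi$ is analytic and bounded in a fixed disc around zero.
Differentiating~\eqref{cubic} twice at $u=2i\lambda$ gives
$S_{pp}(p_n)(dp/du)^2=-2\lambda$. As $u^{-1}dp/du$ is close to $2^{-2/3}>0$,
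it follows that
\begin{equation}\label{phi}
\varphi(2i\lambda)=\frac{\sin(p_nx)}{\sqrt{2\lambda S_{pp}(p_n)}}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:destr}}
By the last bound in Lemma~\ref{le:line},
\[
\int_{-r}^r|e^{iS/\e}|\,ds\le C\bigl(\e^{2/3}+\e^{1/2}(1-p_n)^{1/4}\bigr)
\le C\e^{2/3}(1+Z_n^{1/2}).
\]
So, by Proposition~\ref{pro:A}(b), replacing $A$ with $1$ in~\eqref{int}
produces an admissible error.

Next, write $\varphi(u)=\varphi(2i\lambda)+(u-2i\lambda)\varphi_1(u)$. As
$u(u-2i\lambda)=-\partial_u(iS)$, integration by parts turns the integral of
the second summand into $\e\int\varphi_1'\,e^{iS/\e}du+O(e^{-c/\e})$. Since
$|du|\le C|s|^{-1/2}|ds|$ and $\im S\ge s^2$, this is $O(\e^{5/4})$. It
contributes $O(\e^{3/4})$ to $\Psi_n$.

Finally, at the ends of the path, $|u|\ge c$ and $\arg u$ is close to $5\pi/8$
and to $\pi/8$. On the radial rays from these ends to infinity,
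$\re(-u^3/3+i\lambda u^2)\le-c|u|^3$. So, with an exponentially small error,
we can integrate the first summand over $\gamma$. Scaling $u$ by $\e^{1/3}$
and using~\eqref{airy}, we get the leading term
$2c_n\e^{1/6}\varphi(2i\lambda)\cF(Z_n)$. By~\eqref{phi} and~\eqref{saddle},
it is the stated one.\qed

\section{Aftermath: the case of $\tau\ge\tau_n$}\label{s:after}
This section uses only Section~\ref{s:int}. We write $z=z_n$. Note that
$0\le\sigma\le C$, and so $1+|z|\le C\e^{-1/3}$.

\subsection{A model for the integrand}
Let $\Gamma_-$ be the ray $\arg q=3\pi/2$ oriented towards zero, let
$\Gamma_+$ be the ray $\arg q=0$ oriented towards infinity, and let
$\Gamma=\Gamma_-\cup\Gamma_+$. We compare
\[
U=\sin(px)\,e^{iS/\e}\quad\text{and}\quad
W=\sin x\,\Bigl(1+\frac{i(1-\tau)q^2}\e\Bigr)
e^{-\frac1\e\left(2i\sigma q+\frac{4\sqrt2}3q^{3/2}\right)}.
\]
\begin{Le}\label{le:model}
For small $\e$, the path in~\eqref{int} can be replaced with $\Gamma$. One has
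\begin{gather*}
\int_\Gamma|W|\,|dq|=O(\e^{2/3}),\qquad
\int_\Gamma|U-W|\,|dq|=O(\e^{4/3}),\\
\int_\Gamma(U-W)\,dq=O\bigl(\e^{4/3}(1+|z|)^{-2}\bigr).
\end{gather*}
\end{Le}
\begin{proof}
{\bf 1.} Let $q=-\rho e^{i\phi}$ with $0\le\phi\le\pi/2$, and put
$\theta=\arccos p$. Then $\re\theta\ge0$, $\im\theta\ge0$, and
\[
\tfrac12\,\partial_\rho\im S=\sigma\sin\phi+(1-\tau)\rho\sin2\phi
+\re\theta\,\sin\phi+\im\theta\,\cos\phi.
\]
All the summands are nonnegative. By~\eqref{Sinf}, the sum of the last two is
at least $1$ for large $\rho$. As $A$ is bounded and $|\sin(px)|\le e^{C|q|}$,
we can turn the half-line $p\le1$ into $\Gamma_-$.

The derivative of $\im S$ with respect to $|q|$ is at least $2\re\theta>0$ on
$\Gamma_-$, and it equals $2\operatorname{arccosh}p$ on $\Gamma_+$. So, for
any fixed $r>0$, we have $\im S\ge c|q|$ on the part $|q|\ge r$ of $\Gamma$.
This part contributes $O(e^{-c/\e})$ to each of the three integrals.

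{\bf 2.} Continue $U$ and $W$ from $\Gamma_+$ to the sector
$-\pi/4\le\arg q\le0$. In this sector and on $\Gamma_-$, we have $\im q\le0$
and $\re q^{3/2}\ge c|q|^{3/2}$. This gives the first estimate.

Put $y=|q|^{3/2}/\e$, and let $\e\beta$ be the sum of the last two terms
in~\eqref{Sloc}. Then $|\beta|\le C|q|^{1/2}y$. Since
$|e^\beta-1-\beta|\le|\beta|^2e^{|\beta|}$, we get
\[
\sin(px)\,e^\beta=\sin x\,\bigl(1+i(1-\tau)q^2/\e\bigr)
+O\bigl(|q|(1+y)^2e^{|\beta|}\bigr).
\]
Therefore, if $r$ is small, then for $|q|\le r$ in the sector and on
$\Gamma_-$,
\begin{equation}\label{UW}
|U-W|\le C|q|\,e^{-(2\sigma|\im q|+c|q|^{3/2})/\e}.
\end{equation}

{\bf 3.} The second estimate follows from~\eqref{UW}. For the third, replace
the segment $[0,r]$ with the segment $[0,re^{-i\pi/4}]$ and an arc. The arc
contributes $O(e^{-c/\e})$. The two segments ending at zero contribute at most
\[
C\int_0^\infty\rho\,e^{-(\sigma\rho+c\rho^{3/2})/\e}\,d\rho
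\le C\min(\e^{4/3},\e^2\sigma^{-2})\le C\e^{4/3}(1+|z|)^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:after}}
Insert~\eqref{Aas} into~\eqref{int}. Since $h$ is bounded,
Lemma~\ref{le:model} gives
\begin{equation}\label{split}
\begin{split}
\Psi_n={}&A(1)\,\frac{c_ne^{-i\pi/4}}{\sqrt{\pi\e}}\int_\Gamma W\,dq
+c_ne^{i\pi/4}\sqrt{\frac2\pi}\int_\Gamma h(q/\e)\,W\,dq\\
&+O(\e^{7/6})+O\bigl(\e^{5/6}(1+|z|)^{-2}\bigr).
\end{split}
\end{equation}
The last error is $O(\e^{2/3}(1+|z|)^{-5/2})$, because
$1+|z|\le C\e^{-1/3}$. The substitution $q=2^{-5/3}\e^{2/3}u^2$ gives
\begin{equation}\label{subst}
W\,dq=\sin x\,\Bigl(\Bigl(\frac\e2\Bigr)^{2/3}
-\frac{i(1-\tau)\e}{16}\,\partial_z^2\Bigr)e^{-\frac{u^3}3+izu^2}\,u\,du.
\end{equation}
It maps $\Gamma_+$ onto $[0,\infty)$ and $\Gamma$ onto a contour equivalent to
$\gamma$.

\smallskip\noindent{\bf The terms $\cT_0$ and $\cT_1$.}
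By~\eqref{subst} and~\eqref{airy}, the first term in~\eqref{split} equals
$A(1)(\cT_0+\cT_1)$. By~\eqref{Fas},
\[
\cT_0=O\bigl(\e^{1/6}(1+|z|)^{-5/2}\bigr),\qquad
\cT_1=O\bigl(\e^{1/2}(1+|z|)^{-9/2}\bigr).
\]
So the factor $A(1)=1+O(\e^{1/2})$ can be replaced with $1$. If
$\sigma\ge\e^{1/4}$, then $|z|^{-2}\le C\e^{1/6}$, and $\cT_1$ is absorbed by
the last error term in~\eqref{main}.

\smallskip\noindent{\bf The term $\cR_0$.}
In the second term of~\eqref{split}, we use~\eqref{refl} on $\Gamma_+$.
Multiplying $W$ by $e^{2\pi ikq/\e}$ replaces $z$ with $z_{n-k}$
in~\eqref{subst}. Hence the series in~\eqref{refl}, which converges uniformly,
contributes exactly $\cR_0$.

\smallskip\noindent{\bf The term $\cG_0$.}
What remains is
\[
\cG=c_ne^{i\pi/4}\sqrt{\frac2\pi}\,\Bigl(\int_{\Gamma_-}h(q/\e)\,W\,dq
+i\int_{\Gamma_+}h(-q/\e)\,W\,dq\Bigr).
\]
By Lemma~\ref{le:model}, $\cG=O(\e^{2/3})$. This suffices for
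$\sigma\le\e^{1/3}$, where $|z|\le1$ and $\cG_0=0$.

Let $\sigma>\e^{1/3}$. Since $h$ is bounded and analytic in the left
half-plane, we can turn $\Gamma_+$ to the ray $\arg q=-\pi/4$. On this ray and
on $\Gamma_-$,
\[
\bigl|W-\sin x\,e^{-2i\sigma q/\e}\bigr|
\le C\e^{-1}|q|^{3/2}e^{-\sigma|q|/\e}.
\]
So replacing $W$ with $\sin x\,e^{-2i\sigma q/\e}$ produces the error
$O(\e^{3/2}\sigma^{-5/2})=O(\e^{2/3}|z|^{-5/2})$. After this, both integrals
can be taken along the ray $q=-i\e y$, $y>0$, and $\cG$ becomes
\begin{equation}\label{GB}
c_ne^{i\pi/4}\sqrt{\frac2\pi}\;\e\sin x\cdot B,\qquad
B=\int_0^\infty\bigl(h(iy)+ih(-iy)\bigr)e^{-2\sigma y}\,dy.
\end{equation}
Integrate by parts, using $h(0)=0$ and $h'(-iy)=\overline{h'(iy)}$:
\[
B=\frac{e^{i\pi/4}}\sigma\,
\re\int_0^\infty e^{i\pi/4}h'(iy)\,e^{-2\sigma y}\,dy.
\]
By~\eqref{hprime}, $e^{i\pi/4}h'(iy)=e^{i\pi/4}\zeta(iy)+2\sqrt y$.
Thus~\eqref{GB} equals $\cG_0$, and the theorem is proved.\qed

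\subsection{Proof of Corollary~\ref{cor}}
Insert the definition of $h$ into~\eqref{GB} and integrate in $y$. With
$0\le\arg s\le\pi$, we get
\[
B=\int_\R\frac{w(s)\,ds}{\sqrt{\pi s}\,(s-2i\sigma)}
-\frac{(1+i)h_0(0)}{2\sigma}.
\]
By~\eqref{refl0}, $h_0(0)=-f_0/(2\pi)$. We compute the integral by the
residues at $2i\sigma$ and at $2\pi ik$, as in~\eqref{cont}. Since
$4w(2i\sigma)=\sigma^{-2}-(\sigma\sin\sigma)^{-1}$, the result is
\[
\cG_0=\frac{ic_n\e\sin x}2\Bigl(\frac1{\sigma^{5/2}}
-\frac1{\sigma^{3/2}\sin\sigma}
-\frac1{\pi^{3/2}}\sum_{k\ge0}\frac{f_k}{\pi k-\sigma}\Bigr).
\]
In the corollary, $|z_{n-k}|\ge c\,\e^{-1/3}$ for all $k\ge0$. So
Lemma~\ref{le:airy} gives, up to $O(\e^{3/2})$,
\[
\cT_0+\cT_1=-\frac{ic_n\e\sin x}{2\sigma^{5/2}},\qquad
\cR_0=\frac{ic_n\e\sin x}{2\pi^{3/2}}\sum_{k\ge0}\frac{f_k}{\pi k-\sigma}.
\]
These expressions cancel the first and the third terms of $\cG_0$, and the
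corollary follows from~\eqref{main}.\qed

\end{document}
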